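\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf A Short Proof of Generic Regularity\\ for the Variational Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Chen proved that conservative solutions of
$u_{tt}-c(u)\big(c(u)u_x\big)_x=0$ with generic $\cC^3$ data are of class $\cC^2$
outside finitely many characteristic curves. We give a short proof of this theorem.
Two exponentials are added to the initial velocity, and Sard's theorem for $\cC^1$
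maps of the plane shows that almost every small choice of their coefficients removes
all degenerate singularities of one characteristic family. The argument needs no
assumption on the critical points of the wave speed $c$.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the variational wave equation
\begin{equation}\label{wave}
u_{tt}-c(u)\big(c(u)u_x\big)_x~=~0,\qquad\qquad t\in[0,T],\quad x\in\R,
\end{equation}
\begin{equation}\label{data}
u(0,x)~=~u_0(x),\qquad u_t(0,x)~=~u_1(x),
\end{equation}
under the single hypothesis
\begin{itemize}
\item[{\bf (A)}] The function $c$ is smooth, and $c(u)\geq c_0>0$ for all $u\in\R$.
\end{itemize}
Smooth solutions can develop an unbounded gradient in finite time \cite{GHZ}.
They can be continued as H\"older continuous, energy conservative weak solutions
\cite{BZ}, and this continuation is unique \cite{BCZ}. Our initial data will lie in
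the Banach space
\[
\cU~\doteq~\Big(\cC^3(\R)\cap H^1(\R)\Big)\times\Big(\cC^2(\R)\cap\bL^2(\R)\Big),
\]
normed by $\|u_0\|_{\cC^3}+\|u_0\|_{H^1}+\|u_1\|_{\cC^2}+\|u_1\|_{\bL^2}$.
A {\it characteristic curve} is the graph $x=\gamma(t)$, over a compact interval, of a
$\cC^1$ solution to one of the two equations $\gamma'=\pm c\big(u(t,\gamma)\big)$.
We shall prove

{\bf Theorem 1.} {\it Assume {\bf (A)} and fix $T>0$. The space $\cU$ contains an open
dense subset $\cD$ with the following property. If $(u_0,u_1)\in\cD$, there are finitely
many characteristic curves outside which the conservative solution of
\eqref{wave}-\eqref{data} is of class $\cC^2$ on $[0,T]\times\R$.}

This is the main theorem of Bressan and Chen \cite{BC}, with two hypotheses removed.
In \cite{BC} it is also assumed that $c'/c$ is bounded, and that $c''\neq0$ wherever
$c'=0$. The result is a counterpart of Schaeffer's theorem for scalar conservation
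laws \cite{S}, and is the starting point for the description of singularities in
\cite{BHY}.

The proof in \cite{BC} works in the characteristic coordinates $(X,Y)$ of \cite{BZ}.
There the variable $w=2\arctan(u_t+cu_x)$ remains smooth, and the singularities of
backward waves correspond to the level set $\{w=\pi\}$. Three kinds of degenerate points
have to be excluded from this set. For each kind, and near each point, a 3-parameter
family of solutions is obtained by changing the data on a line through that point.
These families are composed along a finite covering, Thom's transversality theorem is
applied, and the resulting solutions are converted back into initial data for
\eqref{wave}. The method has since been adapted to many other equations, see for example
\cite{ACHS, CCS, KR, LZ}.

We keep the coordinates, and replace this construction by two observations.
\begin{itemize}
\item[(i)] The three conditions together say only that $(\pi,0)$ is a regular value of
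the planar map $(X,Y)\mapsto(w,w_X)$. It is thus enough to move the two quantities $w$
and $w_X$ independently. One never needs to know how a perturbation affects $w_{XX}$ or
$c'(u)$. This is why the hypothesis on $c''$ disappears.

\item[(ii)] If $u_1$ is perturbed in the direction $e^{\lambda x}$, with $\lambda$ large,
then the first variation of $w$ is close to $A(X,Y)\,e^{\lambda X}$, where $A>0$ does not
depend on $\lambda$. Since $e^{\lambda X}$ and $e^{2\lambda X}$ have a nonzero Wronskian,
the single family
\[
u_1+\theta_1e^{\lambda x}+\theta_2e^{2\lambda x},
\]
with the exponentials cut off for large $|x|$, moves $w$ and $w_X$ independently at all
points of a given compact set at once.
\end{itemize}
No covering or composition of perturbations is then required. Since we perturb
$(u_0,u_1)$ itself, there are no compatibility conditions to maintain and no
characteristics to relabel. Since we only use Sard's theorem for $\cC^1$ maps in equal
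dimensions, the data need not be smoothed.

The other ingredients are known. The reduction to a compact domain, and the passage from
level sets to singular curves, follow the outline of \cite[Section 5]{BC}. The way Sard's
theorem is applied is the usual proof of parametric transversality \cite{GP}, and (ii) is
a version of geometric optics \cite{Lax} with real exponentials. No result of \cite{BC}
is used. That paper also contains a second theorem, on paths of solutions, which is not
considered here.

Section 2 recalls the representation of solutions from \cite{BZ} and proves two
preliminary lemmas. Observation (ii) is proved in Section 3 and is combined with (i) in
Section 4. Theorem 1 is deduced in Section 5.

\section{The equations in characteristic coordinates}

The theory in \cite{BZ, BCZ} is stated for $c,c'$ bounded. This is no restriction for our
purposes. Indeed, the energy $\frac12\int(u_t^2+c^2u_x^2)\,dx$ of a conservative solution
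never exceeds its initial value $\cE_0$, so that
\[
\|u(t)\|_{\bL^\infty}~\leq~\|u(t)\|_{H^1}~\leq~\|u_0\|_{\bL^2}+(T+c_0^{-1})\sqrt{2\cE_0}\,,
\qquad\qquad t\in[0,T].
\]
For data in a given ball of $\cU$, the right hand side is bounded by some constant $L$.
Changing $c$ outside $[-L,L]$, while keeping $c\geq c_0$, does not affect these solutions
for $t\in[0,T]$. It suffices to prove Theorem 1 within each open ball, and then take the
union of the sets so obtained. From now on we thus assume that $c$ is constant outside a
bounded interval.

Set $k\doteq c'(u)/8c^2(u)$. The semilinear system of \cite{BZ}, for the unknown
$U=(w,p,u,z,q)$ as a function of $(X,Y)\in\R^2$, is
\begin{equation}\label{sys}
\left\{\begin{aligned}
w_Y&=k\,(\cos z-\cos w)\,q,\\
p_Y&=k\,(\sin z-\sin w)\,pq,
\end{aligned}\right.
\qquad\qquad
\left\{\begin{aligned}
u_X&=\frac{p\sin w}{4c}\,,\\
z_X&=k\,(\cos w-\cos z)\,p,\\
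q_X&=k\,(\sin w-\sin z)\,pq.
\end{aligned}\right.
\end{equation}
With $R_0\doteq u_1+c(u_0)u_0'$ and $S_0\doteq u_1-c(u_0)u_0'$, the boundary values at the
point $(X,Y)=(s,-s)$ are
\begin{equation}\label{bd}
u=u_0(s),\qquad
\left\{\begin{aligned} w&=2\arctan R_0(s),\\ z&=2\arctan S_0(s),\end{aligned}\right.
\qquad
\left\{\begin{aligned} p&=1+R_0^2(s),\\ q&=1+S_0^2(s).\end{aligned}\right.
\end{equation}
The original variables are given by a map $\Lambda(X,Y)=(t,x)$ such that
$\Lambda(s,-s)=(0,s)$ and
\begin{equation}\label{tx}
t_X=\frac{(1+\cos w)\,p}{4c}\,,\qquad t_Y=\frac{(1+\cos z)\,q}{4c}\,,\qquad
x_X=c\,t_X\,,\qquad x_Y=-c\,t_Y\,.
\end{equation}

{\bf Representation Theorem (Bressan--Zheng).} {\it For $(u_0,u_1)\in\cU$, the problem
\eqref{sys}-\eqref{bd}, in integral form, has a unique locally bounded solution $U$ on
$\R^2$. It satisfies $p,q>0$ and $u_Y=\frac{q\sin z}{4c}$. On each compact set, $U$ is
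bounded uniformly for data in a bounded subset of $\cU$. The equations \eqref{tx} define
a map $\Lambda$ from $\R^2$ onto $\R^2$, and the value of the conservative solution of
\eqref{wave}-\eqref{data} at the point $\Lambda(X,Y)$ is $u(X,Y)$.}

See Theorem 4, the bounds (3.3)-(3.4), and Section 4 in \cite{BZ}. In that paper the
characteristics are labeled by $\int_0^X(1+R_0^2)\,ds$ and $\int_{-Y}^0(1+S_0^2)\,ds$.
Using $X,Y$ instead, as in \cite{BC}, multiplies $p$ and $q$ by $1+R_0^2(X)$ and
$1+S_0^2(-Y)$, and leaves the equations unchanged.

For $X+Y\geq0$, the domain of dependence of the point $(X,Y)$ is the triangle
\[
\Delta(X,Y)~\doteq~\big\{(X',Y')\,;~~X'\leq X,~~Y'\leq Y,~~X'+Y'\geq0\big\}.
\]
Its base consists of the points $(s,-s)$ with $-Y\leq s\leq X$. We write
$\Delta_M\doteq\Delta(M,M)$.

The first lemma is the standard regularity property of semilinear systems.

{\bf Lemma 1.} {\it On every square $Q=[-M,M]^2$, the map $(u_0,u_1)\mapsto U$ is
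continuous from $\cU$ into $\cC^2(Q)$. For data
$(u_0,\,u_1+\theta_1\phi_1+\theta_2\phi_2)$ with $\phi_1,\phi_2\in\cC^\infty_c(\R)$, the
solution is a $\cC^2$ function of $(X,Y,\theta_1,\theta_2)$.}

{\bf Proof.} For $g:Q\to\R^5$ define $\bar g$ and $\cI g$ by
\[
\begin{aligned}
\bar g_i(X,Y)&\doteq g_i(X,-X),&\qquad (\cI g)_i(X,Y)&\doteq\int_{-X}^Yg_i(X,s)\,ds,
&\qquad i&=1,2,\\
\bar g_i(X,Y)&\doteq g_i(-Y,Y),& (\cI g)_i(X,Y)&\doteq\int_{-Y}^Xg_i(s,Y)\,ds,
& i&=3,4,5.
\end{aligned}
\]
If $F(U)$ denotes the right hand side of \eqref{sys}, our problem reads
$U=\overline U+\cI F(U)$, where $\overline U$ is given by \eqref{bd}. For every
$\kappa>0$ one has
\begin{equation}\label{norm}
\|\cI g\|_*~\leq~\kappa^{-1}\|g\|_*\,,\qquad\hbox{where}\qquad
\|g\|_*~\doteq~\max_i\,\sup_Q\,e^{-\kappa|X+Y|}\,|g_i(X,Y)|.
\end{equation}
Let the data range in a bounded set. Then $U$ takes values in a fixed compact set, so
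after a cutoff we can assume $F\in\cC_c^\infty$. For $\kappa>2\sup|DF|$, the iterates
$U_0=\overline U$, $U_{n+1}=\overline U+\cI F(U_n)$ converge uniformly to $U$.

Notice that $\partial\,\cI g=\cI\,\partial g+\bar g$ for $\partial=\partial_X$ or
$\partial_Y$. Therefore, if $\partial^\alpha$ is a derivative of order 1 or 2 in
$(X,Y,\theta)$, the functions $v_n=\partial^\alpha U_n$ satisfy
\[
v_{n+1}~=~L_nv_n+g_n\,,\qquad\qquad L_nv~\doteq~\cI\big(DF(U_n)\,v\big),
\]
where $g_n$ involves only $\partial^\alpha\overline U$ and derivatives of $U_n$ of order
less than $|\alpha|$. By induction on $|\alpha|$, the $g_n$ converge uniformly to some
$g$. The operators $L_n$ have norm $\leq1/2$ and converge in norm to some $L_\infty$.
If $v$ solves $v=L_\infty v+g$, then $\|v_{n+1}-v\|_*\leq\frac12\|v_n-v\|_*+o(1)$, and
hence $v_n\to v$. Thus $U_n\to U$ in $\cC^2$, uniformly with respect to the data. Each
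$U_n$ has the two stated properties, and so does the limit. \eop

In particular, $\Lambda$ is of class $\cC^2$, by \eqref{tx}. The second lemma confines
the singularities to a compact set.

{\bf Lemma 2.} {\it For every point of $\cU$ there are an open neighborhood $\cN$ and a
number $M$ such that, for all data in $\cN$,}
\[
X+Y\geq0,\quad t(X,Y)\leq T,\quad (X,Y)\notin\Delta_M
\qquad\Longrightarrow\qquad |w(X,Y)|,~|z(X,Y)|<\pi.
\]

{\bf Proof.} Let $K$ be an upper bound for $c$ and $|c'|/c$, and fix
$0<\varepsilon<\pi/4$ with $KT\varepsilon<1$. The functions $R_0,S_0$ are Lipschitz and
square integrable, so they vanish at infinity. We can thus choose $\cN$ and $\rho>0$ so
that, for all data in $\cN$, the boundary values \eqref{bd} satisfy
$|w|,|z|\leq\varepsilon$ when $|s|\geq\rho$. Set $M\doteq\rho+2KT$.

Let $P=(X,Y)$ be as in the statement. Integrating \eqref{tx} along the two legs of
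$\Delta(P)$ gives $|x(P)-X|\leq KT$ and $|x(P)+Y|\leq KT$. The interval $[-Y,X]$
therefore has length $\leq2KT$. It is not contained in $[-M,M]$, hence it does not meet
$[-\rho,\rho]$.

We claim that $|w|,|z|<2\varepsilon$ on $\Delta(P)$. Otherwise, among the points where
this fails, take one $P'=(X',Y')$ with $X'+Y'$ minimal. On $\Delta(P')$ we have
$0\leq t\leq T$ and $|w|,|z|\leq2\varepsilon$. This implies
$|\cos z-\cos w|\leq2\varepsilon^2$, $p\leq4c\,t_X$, and $q\leq4c\,t_Y$. By \eqref{sys},
\[
|w_Y|~\leq~K\varepsilon^2\,t_Y\,,\qquad\qquad|z_X|~\leq~K\varepsilon^2\,t_X\,.
\]
Integrating from the base, we find $|w|,|z|\leq\varepsilon+KT\varepsilon^2<2\varepsilon$
at $P'$, a contradiction. \eop

\section{A two-parameter family of perturbed solutions}

The next lemma is the main step of the proof.

{\bf Lemma 3.} {\it Let $(u_0,u_1)\in\cU$ and $M>0$ be given, and let
$\chi\in\cC^\infty_c(\R)$ be equal to $1$ on $[-M,M]$. For $\theta\in\R^2$, let
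$U^\theta$ be the solution of \eqref{sys}-\eqref{bd} corresponding to the data
\begin{equation}\label{family}
\Big(u_0\,,~~u_1+\chi(x)\big(\theta_1e^{\lambda x}+\theta_2e^{2\lambda x}\big)\Big).
\end{equation}
If $\lambda$ is large enough, then at $\theta=0$ one has}
\begin{equation}\label{det}
\det D_\theta\big(w^\theta,\,w^\theta_X\big)~>~0\qquad\qquad
\hbox{\it at every point of }\Delta_M\,.
\end{equation}

The reason is that the equation for $w$ involves, besides $w$ itself, only the variables
$V\doteq(u,z,q)$, whose $X$-derivatives are given by the system. Differentiating their
variations with respect to $X$ therefore does not produce a factor $\lambda$.

{\bf Proof.} {\bf 1.} For $\lambda>0$, let $\dot U=(\dot w,\dot p,\dot V)$ be the
derivative of $U^\theta$ with respect to $\theta_1$, at $\theta=0$. By Lemma 1 it is of
class $\cC^1$, and it solves the linear equation
\[
\dot U~=~\overline{\dot U}+\cI\big(DF(U)\,\dot U\big).
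\]
Below, $C$ denotes constants which depend on $M$ and on the unperturbed solution $U$, but
not on $\lambda$.

Fix $(X,Y)\in\Delta_M$. By \eqref{bd}, on the base of $\Delta(X,Y)$ we have
$|\dot U(s,-s)|\leq Ce^{\lambda s}\leq Ce^{\lambda X}$. The inequality \eqref{norm}
remains valid with $Q$ replaced by this triangle. Taking
$\kappa=1+2\max_{\Delta_M}|DF(U)|$, it yields
$\|\dot U\|_*\leq2\|\overline{\dot U}\|_*\leq Ce^{\lambda X}$ there. Moreover, $\dot V_X$
consists of the last three components of $DF(U)\dot U$. Hence
\begin{equation}\label{apriori}
|\dot U(X,Y)|+|\dot V_X(X,Y)|~\leq~Ce^{\lambda X}\qquad\qquad\hbox{on }\Delta_M\,.
\end{equation}

{\bf 2.} Linearizing the equation and the boundary condition for $w$, on $\Delta_M$ we
obtain
\[
\dot w_Y~=~a\,\dot w+b\cdot\dot V,\qquad\qquad
\dot w(X,-X)~=~\frac{2e^{\lambda X}}{1+R_0^2(X)}\,.
\]
Here $a$ and $b$ are smooth functions of $U$. They are thus of class $\cC^2$ in $(X,Y)$,
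and independent of $\lambda$. The solution of this linear ODE in $Y$ is
\begin{equation}\label{dotw}
\dot w~=~A\,\big(e^{\lambda X}+r\big),
\end{equation}
where
\[
A(X,Y)\doteq\frac{2}{1+R_0^2(X)}\,\exp\int_{-X}^Ya(X,s)\,ds\,,\qquad
r(X,Y)\doteq\int_{-X}^Y\frac{b\cdot\dot V}{A}(X,s)\,ds\,.
\]
The function $A$ is positive, of class $\cC^2$, and independent of $\lambda$. We
differentiate $r$ with respect to $X$ and use \eqref{apriori}. This gives the first of
the two bounds
\begin{equation}\label{rest}
|r_X|~\leq~Ce^{\lambda X},\qquad\qquad|r|~\leq~\frac C\lambda\,e^{\lambda X}
\qquad\qquad\hbox{on }\Delta_M\,.
\end{equation}
The second follows by integrating the first in $X$, because $r(-Y,Y)=0$.

{\bf 3.} The same argument applies to the derivative with respect to $\theta_2$, with
$2\lambda$ in place of $\lambda$ and with the same function $A$. By
\eqref{dotw}-\eqref{rest}, at $\theta=0$ we thus have
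$\partial w^\theta/\partial\theta_j=Ah_j$ for $j=1,2$, where
\[
h_j~=~e^{j\lambda X}\big(1+O(\lambda^{-1})\big),\qquad\qquad
h_{j,X}~=~e^{j\lambda X}\big(j\lambda+O(1)\big),
\]
uniformly on $\Delta_M$ as $\lambda\to\infty$. In the determinant the terms containing
$A_X$ cancel, and we are left with
\[
\det D_\theta\big(w^\theta,w^\theta_X\big)~=~A^2\big(h_1h_{2,X}-h_2h_{1,X}\big)
~=~A^2e^{3\lambda X}\big(\lambda+O(1)\big).
\]
This is positive for $\lambda$ large. \eop

\section{Nondegenerate solutions of the semilinear system}

For $M>0$, call $\cD_M$ the set of data in $\cU$ whose solution satisfies, at every point
of $\Delta_M$, the two implications
\begin{align}
\cos w=-1\quad\hbox{and}\quad w_X=0\qquad&\Longrightarrow\qquad w_Y\,w_{XX}\neq0,
\label{ndw}\\
\cos z=-1\quad\hbox{and}\quad z_Y=0\qquad&\Longrightarrow\qquad z_X\,z_{YY}\neq0.
\label{ndz}
\end{align}

{\bf Lemma 4.} {\it The set $\cD_M$ is open and dense in $\cU$.}

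{\bf Remark 1.} At a point where $w_X=0$ one has
\begin{equation}\label{jac}
\det D_{(X,Y)}(w,w_X)~=~\det\begin{pmatrix}0&w_Y\\ w_{XX}&w_{XY}\end{pmatrix}
~=~-w_Y\,w_{XX}\,.
\end{equation}
Hence \eqref{ndw} says that $(\pi,0)$ is a regular value of $(w,w_X)$, with $w$ taken
modulo $2\pi$. On the other hand, $w=\pi$ implies $w_Y=k\,(1+\cos z)\,q$. The product
$w_Yw_{XX}$ thus vanishes exactly when $w_{XX}=0$, or $\cos z=-1$, or $c'(u)=0$. These
are the three degeneracies which are excluded one at a time in \cite[Lemma 5]{BC}. Our
generic solutions therefore satisfy the same conditions as those of \cite{BC}.

We need only the elementary case of Sard's theorem \cite{Sard}.

{\bf Sard's Theorem.} {\it If $\Theta$ is a $\cC^1$ map from an open subset of $\R^2$
into $\R^2$, then its set of critical values $\Theta\big(\{\det D\Theta=0\}\big)$ has
measure zero.}

{\bf Proof of Lemma 4.} {\bf 1.} Condition \eqref{ndw} means that the continuous function
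\[
(1+\cos w)+|w_X|+|w_Yw_{XX}|
\]
is strictly positive on the compact set $\Delta_M$. By Lemma 1, this defines an open
subset of $\cU$.

{\bf 2.} To show that this subset is dense, take any $(u_0,u_1)\in\cU$ and consider the
family \eqref{family}, with $\lambda$ fixed so that \eqref{det} holds. By Lemma 1, the map
\[
\Phi(X,Y,\theta)~\doteq~\big(w^\theta(X,Y),\,w^\theta_X(X,Y)\big)
\]
is of class $\cC^1$. By Lemma 3 and compactness, there is $\delta>0$ such that
$D_\theta\Phi$ is invertible whenever $(X,Y)\in\Delta_M$ and $|\theta|<\delta$. By the
implicit function theorem, the set
\[
Z~\doteq~\Big\{(X,Y,\theta)\,;~~(X,Y)\in\Delta_M,~~|\theta|<\delta,~~
\Phi(X,Y,\theta)\in(\pi+2\pi\Z)\times\{0\}\Big\}
\]
is covered by countably many graphs $\theta=\Theta_i(X,Y)$ of $\cC^1$ maps, defined on
open subsets of $\R^2$, with $\Phi$ constant on each graph. Differentiating along such a
graph we get
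\[
D_{(X,Y)}\Phi~=~-D_\theta\Phi\cdot D\Theta_i\,.
\]
By Sard's theorem, almost every $\theta$ with $|\theta|<\delta$ is a critical value of
none of the maps $\Theta_i$. For such $\theta$, the matrix $D_{(X,Y)}\Phi$ is invertible
whenever $(X,Y,\theta)\in Z$. In view of \eqref{jac}, this means that $w^\theta$
satisfies \eqref{ndw} on $\Delta_M$. Since $\theta$ can be taken arbitrarily small,
density follows.

{\bf 3.} The reflection $x\mapsto-x$ is an isometry of $\cU$. By uniqueness and the
equation for $u_Y$, it replaces the solution $(w,p,u,z,q)(X,Y)$ by $(z,q,u,w,p)(Y,X)$.
It therefore exchanges \eqref{ndw} and \eqref{ndz}. Hence \eqref{ndz} also defines an
open dense set, and $\cD_M$ is the intersection of the two. \eop

\section{Proof of Theorem 1}

{\bf 1.} For each point of $\cU$, choose $\cN$ and $M$ as in Lemma 2. Let $\cD$ be the
union of all the sets $\cN\cap\cD_M$. By Lemma 4, $\cD$ is open and dense. We now fix
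data in one of the sets $\cN\cap\cD_M$, and introduce the compact sets
\[
\Sigma^w~\doteq~\Delta_M\cap\{\cos w=-1\},\qquad\qquad
\Sigma^z~\doteq~\Delta_M\cap\{\cos z=-1\}.
\]

{\bf 2.} The map $\Lambda$ is onto, with $t\leq0$ where $X+Y\leq0$, and
$\Lambda(s,-s)=(0,s)$. Every point of $[0,T]\times\R$ can thus be written as $\Lambda(P)$,
where $P=(X,Y)$ and $X+Y\geq0$. Assume that it does not belong to
$\Lambda(\Sigma^w\cup\Sigma^z)$. Then $\cos w\neq-1$ and $\cos z\neq-1$ at $P$. This is
clear if $P\in\Delta_M$, and follows from Lemma 2 otherwise. By \eqref{tx},
\[
\det D\Lambda(P)~=~-2c\,t_X\,t_Y~\neq~0.
\]
Hence $\Lambda$ has a local inverse of class $\cC^2$, and the solution of \eqref{wave} is
$\cC^2$ near $\Lambda(P)$. It remains to cover $\Lambda(\Sigma^w)$ and
$\Lambda(\Sigma^z)$ by finitely many characteristic curves. By symmetry, it is enough to
treat $\Sigma^w$.

{\bf 3.} Let $P\in\Sigma^w$. By \eqref{ndw}, $\nabla w(P)\neq0$. Near $P$, the set
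$\{\cos w=-1\}$ is therefore a $\cC^2$ arc $\sigma\mapsto(X(\sigma),Y(\sigma))$,
$|\sigma|\leq\eta$, which passes through $P$ at $\sigma=0$. We claim that, for $\eta$
small,
\begin{equation}\label{arc}
Y'(\sigma)\neq0\quad\hbox{and}\quad\cos z\big(X(\sigma),Y(\sigma)\big)\neq-1
\qquad\qquad\hbox{for }0<|\sigma|\leq\eta.
\end{equation}

CASE 1: $w_X(P)\neq0$. We take $\sigma=Y-Y(P)$, so that $Y'=1$. If $\cos z(P)\neq-1$, the
claim holds by continuity. If $\cos z(P)=-1$, then $z_X(P)=0$ by \eqref{sys}, and hence
$z_Y(P)\neq0$ by \eqref{ndz}. Thus $dz/d\sigma\neq0$ at $\sigma=0$, and \eqref{arc}
follows again.

CASE 2: $w_X(P)=0$. Then $w_Y(P)\neq0$, which by \eqref{sys} forces $\cos z(P)\neq-1$.
Taking $\sigma=X-X(P)$, we find $Y'(0)=0$ and $Y''(0)=-w_{XX}(P)/w_Y(P)\neq0$. This
proves \eqref{arc}.

{\bf 4.} Along the arc we have $t_X=x_X=0$. By \eqref{tx} and \eqref{arc},
\[
\frac{dt}{d\sigma}~=~t_Y\,Y'~\neq~0\quad\hbox{for }\sigma\neq0,\qquad\qquad
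\frac{dx}{d\sigma}~=~-c(u)\,\frac{dt}{d\sigma}\,.
\]
Each of the two halves $\sigma\geq0$ and $\sigma\leq0$ is therefore mapped by $\Lambda$
onto a continuous graph $x=\gamma(t)$ over a compact interval. Away from the endpoint
$t(P)$, the function $\gamma$ is of class $\cC^2$ and satisfies
$\gamma'=-c\big(u(t,\gamma)\big)$. The right hand side is continuous, so the equation
holds at that endpoint as well. Both graphs are thus characteristic curves.

Being compact, $\Sigma^w$ is covered by finitely many of these arcs. Hence
$\Lambda(\Sigma^w)$ is covered by finitely many characteristic curves, which we finally
restrict to $t\in[0,T]$. If one of them reduces to a single point, we replace it by any
characteristic curve through that point, which exists by Peano's theorem. Theorem 1 is
proved. \eop

{\bf Remark 2.} Only the initial velocity was perturbed in the proof of Lemma 4.
Achieving first \eqref{ndw}, and then \eqref{ndz} by a smaller perturbation, one sees that
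for {\it every} fixed $u_0\in\cC^3\cap H^1$ the set $\{u_1\,;~(u_0,u_1)\in\cD\}$ is open
and dense in $\cC^2\cap\bL^2$.

\end{document}
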